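\documentclass{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\sa}{\mathsf a}
\newcommand{\sph}{\mathsf s}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}

\title{Static electromagnetic and gravitational Love tensors of 5-dimensional Myers-Perry black holes in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine the static response of the five-dimensional Myers-Perry black hole, with two arbitrary subextremal spins, to every electromagnetic and gravitational tidal multipole. The stationary field equations are lifted to $AdS_3\times S^3$, where the three Maxwell and five graviton polarizations are obtained from hypergeometric scalar modes by first order operators. In the resulting basis the running Love tensor is diagonal. Each entry is a rational function of the multipole order times two polynomials, one for each $SU(2)$ factor of the rotation group. The running vanishes exactly when the azimuthal numbers $m,n$ have even sum and $(a^2-b^2)(m^2-n^2)=0$. The dissipative response is the running times a factor common to all polarizations.}

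\begin{document}
\maketitle

\section{Introduction}

A compact object in a static external field acquires multipole moments. The coefficients relating these moments to the applied field are the Love numbers, which appear as couplings in the worldline effective theory. For non-rotating black holes they are known in every dimension for fields of spin 0, 1 and 2 \cite{KS,Hui}. In five dimensions the response can contain a logarithm, whose coefficient is the classical running of the coupling.

Less is known for the rotating black holes of Myers and Perry \cite{MP}. The scalar response in five dimensions was found in \cite{CI,RSST}, and the scalar running in general dimension was studied in \cite{DL}. Yu \cite{Yu} solved the static limit of Lunin's master equations \cite{L1,L2} for the Maxwell field, and for one class of gravitational perturbations of the singly spinning hole. Expanding $A_t$ in spherical harmonics, Yu found mixing between multipoles, gave a recursion for the Love tensor of the electric coupling and evaluated its first columns. The magnetic and gravitational couplings were left open. The linearized Einstein equations have since been separated, first for one spin \cite{Santos} and then in general \cite{ZL,LZ}. To our knowledge the gravitational response with two spins has not been computed.

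In this work we obtain the whole running Love tensor, electromagnetic and gravitational. A tidal multipole with dependence $e^{im\phi+in\psi}$ belongs to a representation $(j_L,j_R)$ of $SO(4)$. Define
\be\label{labels}
\ell=j_L+j_R\,,\quad m_{L,R}=\frac{n\pm m}{2}\,,\quad \alpha_{L,R}=a\pm b\,,\quad \kappa_{L,R}=\sqrt{M-\alpha_{L,R}^2}\,,
\ee
where $M>(|a|+|b|)^2$ is the mass parameter and $a,b$ are the rotation parameters. For each source in table \ref{tab} we construct an exact solution that is smooth on the future horizon. At large $r$ the amplitude listed in the table is multiplied by $1+\dots+\beta\,r^{-2\ell-2}\log r^2+\dots$, with
\be\label{main}
\boxed{\ \beta=\frac{C}{\ell!\,(\ell+1)!}\,\cP^L_{j_L}\cP^R_{j_R}\,,\qquad \cP^{L}_j=\prod_{k=-j}^{j}\left(k\kappa_L+i\alpha_Lm_L\right)\ }
\ee
and similarly for $\cP^R_j$. The product runs in unit steps, so $\cP_j$ is a polynomial in $M$ and $\alpha$. The Love tensor is diagonal in the basis of these solutions.

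\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|c|c}
tide & source & $|j_L-j_R|$ & range & $C$\\ \hline
scalar & $\varphi=r^\ell Y$ & 0 & $\ell\ge0$ & $1$\\
electric & $A_t=r^\ell Y$ & 0 & $\ell\ge1$ & $-(\ell+2)/\ell$\\
magnetic & $A_S=r^{\ell+1}\cY$ & 1 & $\ell\ge1$ & $-1$\\
gravito-electric & $h_{tt}=r^\ell Y$ & 0 & $\ell\ge2$ & $(\ell+2)(\ell+3)/[\ell(\ell-1)]$\\
gravito-magnetic & $h_{tS}=r^{\ell+1}\cY$ & 1 & $\ell\ge2$ & $(\ell+3)/(\ell-1)$\\
tensor & $h_{SS}=r^{\ell+2}\mathcal T$ & 2 & $\ell\ge2$ & $\ell^2/(\ell+2)^2$
\end{tabular}
\caption{The index $S$ is tangent to $S^3$. The harmonics $Y,\cY,\mathcal T$ are scalar, transverse vector and transverse traceless. The first row is the result of \cite{CI,RSST}.}\label{tab}
\end{table}

We do not use the separated master equations. Instead we lift stationary vacuum metrics to six-dimensional supergravity, where the black hole becomes $AdS_3\times S^3$. For the background this is the known subtracted geometry, obtained by a scaling limit or by Harrison transformations \cite{CL,CG,SV}. Our starting point is that the lift needs no rotational symmetry, so it applies to all stationary perturbations. A linearized Harrison transformation was used in \cite{Harrison} to relate Love numbers of neutral and charged non-rotating holes. The spectrum of $AdS_3\times S^3$ is known \cite{DKSS}, and building its modes from a left and a right polarization is standard in string theory \cite{KLL}. What we add is the identification of the modes that descend to vacuum perturbations, and their response in five dimensions.

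Section 2 describes the lift, and section 3 constructs the static solutions. Section 4 derives \eqref{main} together with the finite and dissipative parts of the response. We conclude in section 5. Two appendices contain the reduction and the linearization of the field equations.

\section{Myers-Perry black holes and their six-dimensional lift}

\subsection{Myers-Perry black hole in 5d}
With $\rho=r^2$, the metric is
\be\label{MPmetric}
g=-dt^2+\frac M\Sigma(dt-\omega)^2+\Sigma\Big(\frac{d\rho^2}{4\Delta}+d\theta^2\Big)+(\rho+a^2)\sin^2\theta\,d\phi^2+(\rho+b^2)\cos^2\theta\,d\psi^2\,,
\ee
where $\omega=a\sin^2\theta\,d\phi+b\cos^2\theta\,d\psi$, $\Sigma=\rho+a^2\cos^2\theta+b^2\sin^2\theta$ and
\be
\Delta=(\rho+a^2)(\rho+b^2)-M\rho=(\rho-\rho_+)(\rho-\rho_-)\,,\qquad \rho_+-\rho_-=\kappa_L\kappa_R\,.
\ee
We use units with $M=4$ in intermediate steps and write $c=\kappa/\sqrt M$, $s=\alpha/\sqrt M$ on each side, so that $c^2+s^2=1$. We often omit the label $L$ or $R$. The reflection $\psi\to-\psi$, $b\to-b$ exchanges the two sides and leaves \eqref{main} invariant.

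\subsection{Lift of the stationary field equations}
Consider a solution of
\be\label{sugra}
R_{MN}=\tfrac14H_{MPQ}H_N{}^{PQ}\,,\qquad dH=0\,,\qquad H=*H
\ee
in six dimensions. Suppose it is invariant under two commuting vectors $\xi_{L,R}=\p_y\pm\p_t$ with
\be\label{chiral}
\xi_L^2=\xi_R^2=1\,,\qquad d\xi_L=\iota_{\xi_L}H\,,\qquad d\xi_R=-\iota_{\xi_R}H\,.
\ee
We identify vectors with one-forms. The norm conditions allow us to write
\be\label{g6}
g_6=w\,(\sigma^2-\lambda^2\tau^2)+u\,\gamma\,,\qquad u=\frac1w=1-\lambda^2\,,\qquad \tau=dt+\mathcal A\,,\quad\sigma=dy+\tilde{\mathcal A}\,,
\ee
where $\gamma$ is a four-dimensional base metric. We set $\cF=d\mathcal A$ and $\tilde\cF=d\tilde{\mathcal A}$.

\paragraph{Gravitational field}
Appendix A shows that $\tilde\cF=\lambda^3{*}\cF$, with the Hodge star of $\gamma$, and that
\be\label{g5}
g=-\lambda^2\tau^2+\gamma=w\,g_6-\xi_y\otimes\xi_y+(1+u)\,\xi_t\otimes\xi_t
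\ee
is Ricci flat. Here $\xi_t=g_6(\p_t,\cdot)$ and $\xi_y=g_6(\p_y,\cdot)$. The same holds for linearized solutions.

\paragraph{Electromagnetic field}
Let $\mathsf A$ be an invariant one-form with $\mathsf A(\xi_L)=0$ whose field strength obeys
\be\label{max6}
d{*}\mathsf F=H\wedge\mathsf F\,.
\ee
Write $\mathsf A=\Psi(\sigma-\tau)+\mathsf A_h$ with $\mathsf A_h$ horizontal, and put $\mathsf B=d\mathsf A_h+\Psi(\tilde\cF-\cF)$. Appendix A shows that
\be\label{F5}
F=dA_t\wedge\tau+\cB\,,\qquad A_t=-u\Psi\,,\qquad \cB=w(\mathsf B+\lambda{*}\mathsf B)+\lambda^2\Psi\cF
\ee
solves Maxwell's equations on $g$. In terms of six-dimensional quantities,
\be\label{Fcov}
F=w\mathsf F+\iota_{\p_y}\iota_{\p_t}{*}\mathsf F-d\Psi\wedge\xi_L-d(u\Psi\,\xi_t)\,.
\ee
The last expression in \eqref{g5} and \eqref{Fcov} do not involve $\lambda$. Smooth fields in six dimensions therefore give smooth fields in five, also at the ergosurface and at the horizon.

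\subsection{The black hole as $AdS_3\times S^3$}
Take the group manifold $SL(2,\mathbb R)\times SU(2)$,
\be
\begin{aligned}
g_6&=\frac{dX^2}{X^2-1}+dx_L^2+dx_R^2+2X\,dx_Ldx_R+\frac{dZ^2}{1-Z^2}+d\phi_L^2+d\phi_R^2+2Z\,d\phi_Ld\phi_R\,,\\
H&=H_A+H_S=dx_L\wedge dX\wedge dx_R+d\phi_L\wedge dZ\wedge d\phi_R\,,
\end{aligned}
\ee
oriented so that \eqref{sugra} holds. It has orthonormal frames of left and right Killing vectors $K_I$ and $\bar K_J$, with $dK_I=\iota_{K_I}H$ and $d\bar K_J=-\iota_{\bar K_J}H$. Hence
\be
\xi_L=c_L\p_{x_L}-s_L\p_{\phi_L}\,,\qquad \xi_R=c_R\p_{x_R}-s_R\p_{\phi_R}
\ee
satisfy \eqref{chiral}. Adapted coordinates are
\be
x_{L,R}=\frac{c_{L,R}}2(y\pm t)\,,\quad \phi_{L,R}=\psi\pm\phi-\frac{s_{L,R}}2(y\pm t)\,,\quad X=\frac{2\rho-\rho_+-\rho_-}{\rho_+-\rho_-}\,,\quad Z=\cos2\theta\,.
\ee
In them $2w=1+c_Lc_RX+s_Ls_RZ=2\Sigma/M$, and
\be
g_6=w\,dy^2+(1-w)dt^2-2dt\,\omega-2dy\,\tilde\omega+M\Big(\frac{d\rho^2}{4\Delta}+d\Omega_3^2\Big)\,,
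\ee
where $\tilde\omega$ is $\omega$ with $a\leftrightarrow b$. Substituting $\xi_t=(1-w)dt-\omega$ and $\xi_y=w\,dy-\tilde\omega$ in \eqref{g5} gives \eqref{MPmetric}. The horizon is $X=1$, and the ingoing coordinate $x_L-x_R+\log(X-1)$ extends both metrics through its future part.

\section{Static solutions}

\subsection{Scalar perturbations}
On invariant functions the six-dimensional wave operator is $w$ times that of $g$. The modes are $\varphi_j=R_jY_j$. Here $Y_j\propto e^{im_L\phi_L+im_R\phi_R}$ is a normalized harmonic of spin $j=\ell/2$, and $R_j\propto e^{ip_Lx_L+ip_Rx_R}$ obeys $\Box_{AdS}R_j=j(j+1)R_j$. Invariance under $\xi_{L,R}$ requires
\be\label{p}
cp=sm\,,\qquad\text{that is}\qquad p_{L,R}=\frac{\alpha_{L,R}\,m_{L,R}}{\kappa_{L,R}}\,.
\ee
We suppress the phases below. With $z=\frac{X-1}{X+1}$, the solution smooth on the future horizon is
\be\label{Rj}
R_j\propto z^{i(p_L-p_R)/2}(1-z)^{j+1}\,{}_2F_1(j+1+ip_L,\,j+1-ip_R;\,1+ip_L-ip_R;\,z)\,.
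\ee
The logarithmic connection formula gives \cite{CI,RSST}
\be\label{Rasym}
R_j=g_jX^j(1+\dots)+d_jX^{-j-1}(1+\dots)\log X\,,\qquad \frac{d_j}{g_j}=\Big(\frac2{\kappa_L\kappa_R}\Big)^{2j+1}\beta^S_j\,,
\ee
where $\beta^S_j=\cP^L_j\cP^R_j/[(2j)!(2j+1)!]$.

\subsection{Polarization operators}
On the sphere let $K=\p_{\phi_L}$ and $\bar K=\p_{\phi_R}$. The one-form $KY_j$ splits into a gradient and two transverse harmonics $\Pi^\pm Y_j$ of type $(j\pm1,j)$. Explicitly,
\be
\begin{aligned}
(2j+1)\Pi^+Y_j&=(j+1)KY_j+{*}(dY_j\wedge K)+\frac{im_L}{j+1}\,dY_j\,,\\
(2j+1)\Pi^-Y_j&=jKY_j-{*}(dY_j\wedge K)+\frac{im_L}{j}\,dY_j\,.
\end{aligned}
\ee
They satisfy $dv=q\,\iota_vH$ with $q=j+1$ and $q=-j$ respectively, and
\be\label{contr}
\begin{gathered}
K\cdot\Pi^\pm Y_j=n^\pm Y_j\,,\qquad \bar K\cdot\Pi^\pm Y_j=[ZY_j]_{j\pm1}\,,\\
n^+=\frac{(j+1)^2-m_L^2}{(j+1)(2j+1)}\,,\qquad n^-=\frac{j^2-m_L^2}{j(2j+1)}\,.
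\end{gathered}
\ee
The bracket selects the part of the given spin. With the usual phases,
\be\label{ladder}
[ZY_j]_{j+1}=N_jY_{j+1}\,,\quad [ZY_{j+1}]_j=N_jY_j\,,\quad N_j=\frac{\sqrt{[(j+1)^2-m_L^2][(j+1)^2-m_R^2]}}{(j+1)\sqrt{(2j+1)(2j+3)}}\,.
\ee

Let $\sph_L^\pm=\Pi^\pm/\sqrt{n^\pm}$, and define $\sph^\pm_R$ by exchanging the sides. A left and a right operator commute. Applying both gives a tensor whose first index is in the frame $K_I$ and whose second is in the frame $\bar K_J$. With $\mu_j=\frac{2j+1}{2j+3}$,
\be\label{ident}
\begin{gathered}
\sph_L^+Y_j=\sph_R^-Y_{j+1}\,,\qquad \sph_R^+Y_j=\sph_L^-Y_{j+1}\,,\\
{\rm tr}\,\sph_L^+\sph_R^+Y_j=\mu_j^{1/2}\,Y_{j+1}\,,\qquad {\rm tr}\,\sph_L^-\sph_R^-Y_{j+1}=\mu_j^{-1/2}\,Y_j\,.
\end{gathered}
\ee
In the first line both sides have the same type, and contraction with $K$ or $\bar K$ fixes the constant. The second line follows from ${\rm tr}(K\otimes\bar K)=Z$. The operators $\sph^\pm$ are normalized Clebsch-Gordan couplings. In this sense $\sph^+Y_j$ is also defined for $|m|=j+1$, and \eqref{ident} still holds.

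The $AdS_3$ metric is minus the sphere metric continued by $Z\to X$, $\phi_{L,R}\to ix_{L,R}$. The relations above are identities between differential operators modulo the scalar equation, and before normalization they are rational in the labels. They therefore hold for $R_j$, with $m^2\to-p^2$. We call the continued operators $\sa^\pm$, and we fix the relative normalization of the $R_j$ by the continued \eqref{ladder}. In particular $g_j=N_jg_{j+1}$, where from now on $N_j$ is the continued coefficient. All these operators are built from Killing vectors, so they preserve smoothness on the future horizon.

By \eqref{p} we can define on each side an angle $\chi_j$ through
\be
\cos\chi_j=\frac cj\sqrt{j^2+p^2}\,,\qquad \sin\chi_j=\frac sj\sqrt{j^2-m^2}\,.
\ee
It satisfies
\be\label{rec}
\cP_{j+1}=-M(j+1)^2\cos^2\chi_{j+1}\,\cP_j\,,\qquad N_j=\frac{(j+1)\cos\chi^L_{j+1}\cos\chi^R_{j+1}}{c_Lc_R\sqrt{(2j+1)(2j+3)}}\,.
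\ee
Acting on $\varphi_j$, with $\chi_+=\chi_{j+1}$ and $\chi_-=\chi_j$, we introduce
\be
\begin{gathered}
W^\pm=\sin\chi_\pm\,\sa^\pm+\cos\chi_\pm\,\sph^\pm\,,\qquad Q^\pm=\cos\chi_\pm\,\sa^\pm-\sin\chi_\pm\,\sph^\pm\,,\\
W^0=\sqrt{\frac j{2j+1}}\,Q^+-\sqrt{\frac{j+1}{2j+1}}\,Q^-\,.
\end{gathered}
\ee
The first relation in \eqref{contr} gives $\xi\cdot Q^+=\sqrt{(j+1)/(2j+1)}$ and $\xi\cdot Q^-=\sqrt{j/(2j+1)}$, and
\be\label{transv}
\xi\cdot W^+=\xi\cdot W^0=\xi\cdot W^-=0\,.
\ee

\subsection{Electromagnetic perturbations}
Consider a transverse one-form with $dv=q\,\iota_vH$ on one factor, multiplied by a scalar mode of label $j$ on the other. Equation \eqref{max6} reduces to $q^2-q=j(j+1)$, which holds for $q=j+1$ and $q=-j$. By \eqref{transv}, the one-forms
\be\label{Amodes}
\mathsf A=W_L^0\varphi_j\,,\qquad W_L^+\varphi_j\,,\qquad W_L^-\varphi_{j+1}
\ee
therefore give Maxwell fields through \eqref{F5}. We will see that they describe the tides $(j,j)$, $(j+1,j)$ and $(j,j+1)$.

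\subsection{Gravitational perturbations}
Combine the perturbations into $E=\delta g_6+\mathfrak b$, where $\delta H=d\mathfrak b$, and write $E=E^{IJ}K_I\otimes\bar K_J$. Appendix B shows that
\be\label{lin}
\Box E^{IJ}=0\,,\qquad K_IE^{IJ}=\bar K_JE^{IJ}=0\,,\qquad {\rm tr}\,E=0
\ee
imply the linearized Einstein equation in \eqref{sugra} and $\delta(d{*}H)=0$. The first two conditions hold whenever $E$ is obtained from $\varphi_j$ by one left and one right operator $\sa^\pm$ or $\sph^\pm$. It remains to impose tracelessness and self-duality.

When \eqref{lin} holds, $G=\delta(H-{*}H)$ is closed and anti-self-dual, so it is annihilated by the Hodge Laplacian. On a group manifold this Laplacian is the mean of the left and right Casimirs. Let $\mathcal C$ be the value of $j_L(j_L+1)+j_R(j_R+1)$ on one factor. Then $G=0$ for any mode with $\mathcal C_{AdS}\neq\mathcal C_{S^3}$. There are three cases.

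\begin{enumerate}
\item One operator has sign $+$ and the other has sign $-$. The trace vanishes, because a scalar has equal left and right Casimirs on each factor. The difference $|\mathcal C_{AdS}-\mathcal C_{S^3}|$ is $2$ or $4j+2$, so $G=0$.

\item The combinations $\sa_L^+\sa_R^+\varphi_j-\mu_j\,\sph_L^-\sph_R^-\varphi_{j+1}$ and $\sph_L^+\sph_R^+\varphi_j-\mu_j\,\sa_L^-\sa_R^-\varphi_{j+1}$ are traceless by \eqref{ident}. Here $|\mathcal C_{AdS}-\mathcal C_{S^3}|=4j+4$, so $G=0$.

\item By \eqref{ident}, $\sa_L^+\sph_R^+\varphi_j+\mu_j\,\sph_L^-\sa_R^-\varphi_{j+1}=V\otimes\cY+\mu_j\,\cY\otimes V$, where $V$ and $\cY$ have $q=j+1$ and $q=-(j+1)$. This tensor is traceless, and
\be
\delta H=\tfrac12(1-\mu_j)(j+1)\,\big(\cY\wedge\iota_VH+V\wedge\iota_\cY H\big)\,.
\ee
Keeping the orthonormal components of $H$ fixed under $\delta g_6$ gives the same three-form with coefficient $\frac14(1+\mu_j)$. The two coefficients are equal, so $H$ stays self-dual. The same argument applies with $\sa\leftrightarrow\sph$.
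\end{enumerate}

Cases 2 and 3 can be stated together. Define a linear map by $\tilde\sa^+=-\sph^-$ and $\tilde\sph^+=\sa^-$. For any $O,O'$ in the span of $\sa^+,\sph^+$, the tensor
\be\label{pair}
O_LO'_R\,\varphi_j-\mu_j\,\tilde O_L\tilde O'_R\,\varphi_{j+1}
\ee
solves the linearization of \eqref{sugra}. Note that $\tilde W^+=Q^-$ and $\tilde Q^+=-W^-$.

Finally we need \eqref{chiral}. Its linearization follows from $E(\xi_L,\cdot)=E(\cdot,\xi_R)=0$, because $\iota_\xi d\mathfrak b=-d\iota_\xi\mathfrak b$ for invariant $\mathfrak b$. So we look for solutions made of $W$ operators only. Expanding $W^0$ shows that each of the following is a sum of terms from case 1 and terms of the form \eqref{pair}:
\begin{align}
E_T&=W_L^+W_R^-\varphi_j\,, &&j\ge1\,,\label{ET}\\
E_V&=W_L^+W_R^0\varphi_j-\sqrt{\frac{j(2j+1)}{(j+2)(2j+3)}}\,W_L^0W_R^-\varphi_{j+1}\,, &&j\ge\tfrac12\,,\label{EV}\\
E_S&=W_L^0W_R^0\varphi_j-\frac{j+1}{2j-1}\,W_L^+W_R^+\varphi_{j-1}-\frac j{2j+3}\,W_L^-W_R^-\varphi_{j+1}\,, &&j\ge1\,.\label{ES}
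\end{align}
Varying \eqref{g5} turns them into vacuum perturbations of the black hole, smooth on the future horizon. Together with the reflections of $E_T$ and $E_V$ they form five families. We will see that \eqref{ET}--\eqref{ES} describe the tides $(j+1,j-1)$, $(j+1,j)$ and $(j,j)$.

\section{Love tensor of Myers-Perry black holes}

\subsection{Definition and reciprocity}\label{def}
Regard $(r,\theta,\phi,\psi)$ as spherical coordinates. The Cartesian components of $g$ are flat up to $O(r^{-2})$, so the first two orders of any solution solve the flat equations. We use the standard classification of stationary flat solutions that are homogeneous of degree $d$ \cite{KI,Hui}. Up to gauge they are determined by the amplitudes in table \ref{tab}. An amplitude of order $\ell$ can occur only for $d=\ell$ (a source) or $d=-\ell-2$ (a response). If all amplitudes vanish and $d\neq0,-1$, the solution is generated by a homogeneous gauge parameter.

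Our solutions have the form $U=U_0+U_1\log\rho$, where $U_0$ and $U_1$ are Laurent series in $r$. The coefficient $U_1$ is itself a solution. We say that $U$ has order $\ell$ if, in some gauge, $U=O(r^\ell)$ and $U_1=O(r^{-\ell-2})$. The running Love tensor maps the leading source of $U$ to the leading response of $U_1$.

Let $\langle U',U\rangle$ be the flux per unit time of the symplectic current of $\bar U'$ and $U$ through a large sphere. It does not depend on the radius or on the stationary gauge. In flat space it pairs each source only with the response of the same type. Since the flux is constant, shifting $\log\rho$ cannot change it, and so
\be\label{recip}
\langle U',U_1\rangle+\langle U_1',U\rangle=0\,.
\ee
Thus $\langle U',U_1\rangle$ is a Hermitian form. We use three consequences.
\begin{enumerate}
\item The form vanishes when $U'$ has lower order than $U$, by power counting. By Hermiticity it vanishes whenever the orders differ.
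\item At equal order it depends only on the leading sources. Once every source is realized, the Love tensor is therefore well defined and independent of the condition imposed at the horizon, as noted for scalars in \cite{DL}.
\item An off-diagonal entry of the Love tensor vanishes if and only if its transpose does.
\end{enumerate}
For fixed $m,n$, vector harmonics occur only when $\ell+m+n$ is odd, and scalar and tensor harmonics only when it is even. So at given $\ell$ only two kinds of mixing are possible: between the two vector types, and among the scalar and the two tensor types.

\subsection{Asymptotic form of the polarizations}
For a left one-form $v$ with $v(\xi_L)=0$, put $v_t=v(\xi_R)/2w$. Let $v_i$ be its components along the horizontal lifts of vectors on the base. For right one-forms exchange $L$ and $R$. Equations \eqref{F5} and \eqref{g6} give the exact relations
\be\label{dict}
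A_t=-\mathsf A_t\,,\qquad h_{tt}=-E_{tt}\,,\qquad h_{ti}=\tfrac12(E_{it}-E_{ti})\,,\qquad h_{ik}=w\big(E_{(ik)}+\gamma_{ik}E_{tt}\big)\,.
\ee
At large $X$ we have $2w\simeq c_Lc_RX\simeq2\rho/M$, and $u\gamma$ tends to $(d\log X)^2$ plus the metric of the sphere.

We treat $U$ and $U_1$ together. For $U$ put $\epsilon=+$ and $R_j\simeq g_jX^j$. For $U_1$ put $\epsilon=-$ and $R_j\simeq d_jX^{-j-1}$. Call the exponent $\eta$. Error estimates below hold up to logarithms.

In both cases $[XR_j]_{j+\epsilon}\simeq XR_j$ and $[XR_j]_{j-\epsilon}=O(R_j/X)$. By \eqref{contr}, only $\sa^\epsilon$ then contributes to $v_t$ at leading order, and it gives $v_t\simeq\varphi_j/(c\sqrt{n^\epsilon(p)})$. The horizontal lift adds $s\,v_tK$ to the part $v_S$ tangent to the sphere. Also, \eqref{ident} expresses $\sa^{-\epsilon}R_j$ through $R_{j-\epsilon}$, so its radial component is subleading. Using $s\sqrt{n^\pm(m)}=\tan\chi_\pm\,c\sqrt{n^\pm(p)}$, we find at leading order
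\be\label{rules}
\begin{aligned}
W^{-\epsilon}:&\quad v_t=v_r=0\,,\qquad v_S=\cos\chi_{-\epsilon}\,\sph^{-\epsilon}\varphi_j\,,\\
W^{\epsilon}:&\quad \text{the $\sph^\epsilon$ part of $v_S$ is }\sph^\epsilon\varphi_j/\cos\chi_\epsilon\,,\\
W^0:&\quad v_t=\epsilon\Big(\frac j{j+1}\Big)^{\epsilon/2}\varphi_j\,,\qquad \text{$v_S$ has no $\sph^\epsilon$ part}\,.
\end{aligned}
\ee
At leading order, the $SL(2)$ generators of one side multiply the coefficient of $X^\eta$ by constants that do not involve the momentum of the other side. Hence \eqref{rules} applies to each index of $E$ separately.

\subsection{Electromagnetic tides}
The orientation of appendix A gives ${*}\,d\log X\simeq H_S$. For a harmonic with $d\cY=q\,\iota_\cY H_S$ it follows that
\be\label{sd}
(1+{*})\,d(X^\eta\cY)\simeq(\eta+q)X^\eta\big(d\log X\wedge\cY+\iota_\cY H_S\big)\,.
\ee
Thus $d(X^q\cY)$ is self-dual and $d(X^{-q}\cY)$ is anti-self-dual. The form $\tilde\cF-\cF$ is anti-self-dual at leading order. By \eqref{F5}, the largest possible term in $\cB$ is therefore $w(1+{*})d\mathsf A_h$, of order $X^{\eta+1}$.

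\paragraph{Electric type}
For $W^0_L\varphi_j$, a flat magnetic field of order $X^{\eta+1}$ would need a left or right spin $j+\epsilon$. By \eqref{rules} there is none, so this term vanishes and the electric field dominates. The third line of \eqref{rules} then gives
\be
\beta=-\frac{j+1}j\,\beta^S_j\,,\qquad \ell=2j\,,
\ee
which is the second row of table \ref{tab}.

\paragraph{Magnetic type}
Let $\ell=2j+1$, $\chi=\chi^L_{j+1}$, $\cY=\sph_L^+Y_j$ and $\cY'=\sph_L^-Y_{j+1}$. The two harmonics have $q=\pm(j+1)$. When the operator is $W^\epsilon$, the leading field is self-dual, so it contains only one of the two types. Its amplitude follows from \eqref{sd}.

When the operator is $W^{-\epsilon}$, the term of order $X^{\eta+1}$ cancels by \eqref{sd}. The anti-self-dual part of $\cB$ is then $w(1-\lambda)\,d\mathsf A_h\simeq\frac12d\mathsf A_h$. The self-dual part may contain the other type at the same order, and we indicate it by dots. The electric field is subleading in all cases. The leading potentials are
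\be
\begin{array}{l|l|l}
&U&U_1\\ \hline
W^+_L\varphi_j&\dfrac{c_Lc_R(2j+1)\,g_j}{2(j+1)\cos\chi}\,X^{j+1}\cY&\dfrac12\cos\chi\,d_j\,X^{-j-1}\cY+\dots\\[3mm]
W^-_L\varphi_{j+1}&\dfrac12\cos\chi\,g_{j+1}X^{j+1}\cY'+\dots&\dfrac{c_Lc_R(2j+3)\,d_{j+1}}{2(j+1)\cos\chi}\,X^{-j-1}\cY'
\end{array}
\ee
By \eqref{Rasym} and \eqref{rec}, the ratios of the displayed terms are $\beta_\pm\rho^{-\ell-1}$, with
\be
\beta_+=-\frac{\cP^L_{j+1}\cP^R_j}{\ell!(\ell+1)!}\,,\qquad \beta_-=-\frac{\cP^L_j\cP^R_{j+1}}{\ell!(\ell+1)!}\,.
\ee
The first row and its reflection show that $\beta_\pm$ are the diagonal entries of the Love tensor. Call the off-diagonal entries $x$ and $\bar x$. The second row says that a source $\cY'+\nu\cY$, for some $\nu$, has response exactly $\beta_-\cY'$. Hence $\bar x+\nu\beta_+=0$ and $\nu x=0$. It follows that $|x|^2=0$, which proves the third row of table \ref{tab}.

\subsection{Gravitational tides}

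\paragraph{Tensor type}
In $E_T$ one of the two operators is $W^{-\epsilon}$, so $E_{tt}=O(R_j/X)$. By \eqref{dict} the Cartesian components of $h$ are $O(R_j)$, and $h_{tt}$ and $h_{ti}$ vanish at that order. The only transverse traceless part is $\sph_L^+\sph_R^-Y_j$. Its coefficient is $g_j\cos\chi^R_j/\cos\chi^L_{j+1}$ in $U$ and $d_j\cos\chi^L_{j+1}/\cos\chi^R_j$ in $U_1$. Source and response are thus purely of type $(j+1,j-1)$, and
\be
\beta=\frac{\cos^2\chi^L_{j+1}}{\cos^2\chi^R_j}\,\beta_j^S=\frac{j^2}{(j+1)^2}\,\frac{\cP^L_{j+1}\cP^R_{j-1}}{\ell!(\ell+1)!}\,,\qquad\ell=2j\,.
\ee

\paragraph{Gravito-magnetic type}
Let $\ell=2j+1$. In $E_V$ the second term dominates $U$ and the first dominates $U_1$. Each is a product of $W^0$ and $W^{-\epsilon}$.

The largest components are $h_{ik}$, of degree $\ell+1$ in $U$ and $-\ell-1$ in $U_1$. At this order $h_{tt}$ and $h_{ti}$ vanish. There is also no transverse traceless part, because $W^0$ contains no $\sph^\epsilon$. This term is therefore pure gauge. Removing it changes the remaining components only at relative order $r^{-2}$.

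What is left at leading order is $h_{tS}$. With $\cY=\sph_L^+Y_j=\sph_R^-Y_{j+1}$, \eqref{dict} and \eqref{rules} give
\be
\begin{aligned}
U:&\quad h_{tS}\simeq\frac1{2(j+2)}\sqrt{\frac{j(j+1)(2j+1)}{2j+3}}\,\cos\chi^R_{j+1}\,g_{j+1}X^{j+1}\cY\,,\\
U_1:&\quad h_{tS}\simeq-\frac12\sqrt{\frac{j+1}j}\,\cos\chi^L_{j+1}\,d_jX^{-j-1}\cY\,.
\end{aligned}
\ee
Both are purely of type $(j+1,j)$. Using $g_j=N_jg_{j+1}$ and \eqref{rec}, their ratio gives
\be
\beta=-\frac{(j+1)(j+2)}{2j(2j+1)}\,M\cos^2\chi^L_{j+1}\,\beta^S_j=\frac{j+2}j\,\frac{\cP^L_{j+1}\cP^R_j}{\ell!(\ell+1)!}\,.
\ee

\paragraph{Gravito-electric type}
Let $\ell=2j$. The largest term in $E_S$ is proportional to $W_L^{-\epsilon}W_R^{-\epsilon}\varphi_{j+\epsilon}$. By \eqref{rules} its leading part is tangent to the sphere and has type $(j,j)$.

This term does not contribute to $E_{tt}$ at order $R_j$. To see this, note that its $\sa\sa$ block has $AdS_3$ type $(j,j)$, and that contraction with a Killing vector changes a label by at most one. The contraction of this block with $\xi_R\otimes\xi_L$ thus involves only $R_{j-1},R_j,R_{j+1}$. The other blocks involve only $R_j$ and $R_{j+\epsilon}$. Dividing by $4w^2$ gives $O(R_j/X)$. Therefore $E_{tt}$ comes from $W^0_LW^0_R\varphi_j$, and
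\be
E_{tt}\simeq\Big(\frac j{j+1}\Big)^\epsilon\varphi_j\,.
\ee

By \eqref{dict}, $h_{ik}$ has a term of degree $2\eta+2$ in $r$. All amplitudes vanish at this order, so it is generated by a homogeneous vector $\zeta$. Its radial component obeys $2\p_r\zeta^r=wE_{tt}$, which gives
\be
\zeta^r=\frac{r\,wE_{tt}}{2(2\eta+3)}\,.
\ee
After subtracting $\mathcal L_\zeta g$ we have $h=O(R_j)$ and
\be
h_{tt}\simeq-E_{tt}-\zeta^r\p_ru\simeq-\frac{2\eta+2}{2\eta+3}\,E_{tt}\,.
\ee
The ratio between $\eta=-j-1$ and $\eta=j$ gives
\be
\beta=\frac{(j+1)(2j+3)}{j(2j-1)}\,\beta^S_j\,.
\ee
If the source also has tensor components of order $\ell$, we remove them by subtracting multiples of $E_T$ and its reflection. This does not change the leading $h_{tt}$ in $U$ or $U_1$. Tensor sources produce no gravito-electric response, so by section \ref{def} the remaining source produces no tensor response.

Every source in table \ref{tab} has now been realized, and all off-diagonal entries vanish. This completes the derivation of \eqref{main}.

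\subsection{Finite and dissipative response}
The connection formula for \eqref{Rj} also gives the term without a logarithm. The function $R_j$ is a Laurent series with coefficients algebraic in $M,a,b$, plus its logarithmic coefficient times
\be\label{finite}
\mathcal L=\log\frac\rho{\rho_+-\rho_-}-\frac{\Gamma'}{\Gamma}(j+1+ip_L)-\frac{\Gamma'}{\Gamma}(j+1-ip_R)-2\gamma_E\,.
\ee
Shifting $j$ by an integer changes $\mathcal L$ by a rational function, and all our operators have algebraic coefficients. Every mode therefore has the form $U=U_{\rm alg}+U_1\mathcal L$, where the two occurrences of $j$ may be replaced by $j_L$ and $j_R$. The finite response is $\beta\mathcal L$, up to algebraic terms that depend on how the source series is subtracted.

The dissipative part has no such ambiguity. Take $g_j$ real. The complex conjugate radial function $\bar R_j$ is regular on the past horizon, and $R_j-\bar R_j\simeq2i\nu_jg_jX^{-j-1}$ for some real $\nu_j$. Comparing the Wronskian at the horizon and at infinity gives
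\be
\nu_j=-\frac{2^{2j}\sinh\pi(p_L-p_R)}{\pi\,(2j)!(2j+1)!}\,\big|\Gamma(j+1+ip_L)\Gamma(j+1+ip_R)\big|^2=\mathcal D\,\frac{d_j}{g_j}\,,
\ee
where
\be\label{diss}
\mathcal D=\frac\pi2\begin{cases}\coth\pi p_R-\coth\pi p_L\,,&m+n\ \text{even}\,,\\ \tanh\pi p_R-\tanh\pi p_L\,,&m+n\ \text{odd}\,.\end{cases}
\ee
This factor does not depend on $j$. For every polarization, the future regular and past regular solutions with the same source therefore differ by $2i\mathcal D\,U_1$. The dissipative coefficient is $\mathcal D\beta$, understood as a limit when $p_L$ or $p_R$ is zero.

\subsection{Consequences and comparison}
Since $\kappa>0$, the polynomial $\cP_j$ vanishes only through its factor with $k=0$. For every tide,
\be
\beta=0\quad\Longleftrightarrow\quad m+n\ \text{is even and}\ (a^2-b^2)(m^2-n^2)=0\,.
\ee
For example, the gravito-electric quadrupole has
\be
\beta=\frac5{24}\,M^2(a^2-b^2)(m^2-n^2)\,.
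\ee
It does not run for the static or equally spinning hole, but it does for $a^2\ne b^2$ and $m^2\neq n^2$.

The electric row of table \ref{tab} agrees with the ratio of the leading coefficients of $A_t$ in \cite{Yu}. The value $\beta_-$ agrees with the coefficient of the magnetic master field in \cite{Yu}, in the form given there in terms of the scalar coefficient. To compare, shift $\ell$ by one and restore the power of $M$.

The mixing in \cite{Yu} arises when $A_t$ is expanded in spherical harmonics. By \eqref{dict}, $A_t$ contains a factor $1/\Sigma$, so the subleading terms of a single exact mode involve other harmonics. Magnetic modes also have $A_t\neq0$. In the basis of exact modes the mixing is absent.

As a check in the gravitational sector, take $a=b=0$ and $h_{tS}=\rho\,f(\rho)\,\cY$. The Einstein equations give $(\rho-M)(\rho^3f')'=j(j+2)\rho^2f$. For $\ell=2$ the series solution is
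\be
f=\rho^{1/2}\Big(1-\frac{5M}{8\rho}-\frac{15M^2}{64\rho^2}-\frac{15M^3}{256\rho^3}\log\rho+\dots\Big)\,,
\ee
and \eqref{main} also gives $\beta=-15M^3/256$.

\section{Conclusions}
We have constructed horizon regular solutions for all static electromagnetic and gravitational tides of the subextremal five-dimensional Myers-Perry black hole, including equal and vanishing spins. They are given by \eqref{Amodes} and \eqref{ET}--\eqref{ES}. They diagonalize the running Love tensor, whose entries are \eqref{main}. The finite and dissipative parts follow from \eqref{finite} and \eqref{diss}. The lift also explains why hypergeometric functions appear for every polarization: all components are built from scalar modes of $AdS_3\times S^3$.

We have not classified regular stationary perturbations that carry no tidal source, such as changes of $M,a,b$. By section \ref{def} they cannot affect the running, but the finite and dissipative parts refer to the solutions constructed here. We have also not matched $\beta$ to a particular normalization of the worldline operators. The lift of section 2 is nonlinear, so it may be useful for tides beyond linear order. It requires stationarity and does not apply at finite frequency.

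\appendix
\section{Reduction of the field equations}
We work outside the ergoregion, and the results extend inside by analyticity. Take ${\rm vol}_6=e^0\wedge e^5\wedge{\rm vol}_4$ with $e^0=\lambda\sqrt w\,\tau$ and $e^5=\sqrt w\,\sigma$. The conditions \eqref{chiral} read $\iota_{\p_y}H=d\xi_t$ and $\iota_{\p_t}H=d\xi_y$. They give
\be
H=dw\wedge\sigma\wedge\tau-w\lambda^2\sigma\wedge\cF+w\,\tau\wedge\tilde\cF+H_3\,,
\ee
with $H_3$ horizontal. Self-duality means $\tilde\cF=\lambda^3{*}\cF$ and $H_3=2{*}d\lambda$. Then $d\tilde\cF=0$ and the horizontal part of $dH=0$ become
\be\label{vac}
d(\lambda^3{*}\cF)=0\,,\qquad \nabla^2\lambda+\tfrac14\lambda^3\cF^2=0\,,
\ee
where $\cF^2=\cF_{ik}\cF^{ik}$. These are the equations $R_{0i}=R_{00}=0$ for $g$.

Write $\lambda_i=\p_i\lambda$ and $(\cF\cF)_{ik}=\cF_{il}\cF_k{}^l$. The Kaluza-Klein formula for \eqref{g6} gives
\be
\begin{aligned}
R^{(6)}_{ik}={}&R_{ik}(\gamma)-\lambda^{-1}\nabla_i\nabla_k\lambda-4w^2\lambda_i\lambda_k+\gamma_{ik}\big(w\lambda\nabla^2\lambda+2w^2|d\lambda|^2\big)\\
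&+\tfrac12w^2(\lambda^2+\lambda^6)(\cF\cF)_{ik}-\tfrac14w^2\lambda^6\gamma_{ik}\cF^2\,,\\
\tfrac14H_{iPQ}H_k{}^{PQ}={}&-4w^2\lambda_i\lambda_k+2w^2\gamma_{ik}|d\lambda|^2+w^2\lambda^4\big[(\cF\cF)_{ik}-\tfrac14\gamma_{ik}\cF^2\big]\,.
\end{aligned}
\ee
Their difference is
\be
R_{ik}(\gamma)-\lambda^{-1}\nabla_i\nabla_k\lambda+\tfrac12\lambda^2(\cF\cF)_{ik}+w\lambda\gamma_{ik}\big(\nabla^2\lambda+\tfrac14\lambda^3\cF^2\big)\,.
\ee
The first three terms are $R_{ik}(g)$, and the last vanishes by \eqref{vac}. So $g$ is Ricci flat. Each step is an identity and can be linearized.

For the vector field, $\mathsf F=d\Psi\wedge(\sigma-\tau)+\mathsf B$ with $d\mathsf B=d\Psi\wedge(\tilde\cF-\cF)$, and
\be
{*}\mathsf F=\lambda w\,\tau\wedge\sigma\wedge{*}\mathsf B-u\lambda\,\tau\wedge{*}d\Psi+u\lambda^{-1}\sigma\wedge{*}d\Psi\,.
\ee
Put $\mathsf B'=w(\mathsf B+\lambda{*}\mathsf B)$, so that $\lambda{*}\mathsf B'=\mathsf B'-\mathsf B$. The $\tau\wedge\sigma$ and $\sigma$ components of \eqref{max6} are
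\be
d\mathsf B'=-d\Psi\wedge\cF\,,\qquad d(u\lambda^{-1}{*}d\Psi)-2d\Psi\wedge{*}d\lambda=\lambda\,\cF\wedge{*}\mathsf B'\,.
\ee
With \eqref{F5} and \eqref{vac} they imply
\be
d\cB=dA_t\wedge\cF\,,\qquad d(\lambda{*}\cB)=0\,,\qquad d(\lambda^{-1}{*}dA_t)=-\lambda\,\cF\wedge{*}\cB\,.
\ee
These are the stationary Maxwell equations on $g$.

\section{Linearized equations on a group manifold}
Differentiating the components $E^{IJ}$ defines the connection
\be
\bar\nabla_PE_{MN}=\nabla_PE_{MN}-\tfrac12H^Q{}_{PM}E_{QN}+\tfrac12H^Q{}_{PN}E_{MQ}\,.
\ee
This is the mixed connection used in the stability theory of generalized Ricci solitons \cite{Lee}. With $e=\delta g_6$, the two divergence conditions in \eqref{lin} are equivalent to
\be\label{gauge}
\nabla^Me_{MN}=\tfrac12H_{NPQ}\mathfrak b^{PQ}\,,\qquad\nabla^M\mathfrak b_{MN}=0\,.
\ee
The background has $\nabla H=0$ and $R_{MNPQ}=\frac14H_{MNR}H_{PQ}{}^R$. Therefore
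\be\label{box}
\begin{aligned}
\bar\nabla^2E_{MN}={}&\nabla^2E_{MN}-R_M{}^QE_{QN}-R_N{}^QE_{MQ}-2R_{MQNR}E^{QR}\\
&-H_{MQP}\nabla^PE^Q{}_N+H_{NQP}\nabla^PE_M{}^Q\,.
\end{aligned}
\ee
Let $\Delta_L$ be the Lichnerowicz operator, which is the Hodge Laplacian on forms. For traceless $e$ obeying \eqref{gauge}, the variations of the field equations are
\be
\begin{aligned}
\delta R_{MN}&=\tfrac12\Delta_Le_{MN}+\tfrac12H_{(M}{}^{PQ}\nabla_{N)}\mathfrak b_{PQ}\,,\\
\delta\big(\tfrac14H_{MPQ}H_N{}^{PQ}\big)&=\tfrac12H_{(M}{}^{PQ}(d\mathfrak b)_{N)PQ}-2R_{MPNQ}\,e^{PQ}\,,\\
\delta\big(\nabla^PH_{PMN}\big)&=-\Delta_L\mathfrak b_{MN}-4R_{MPNQ}\mathfrak b^{PQ}-H_{MQP}\nabla^Pe^Q{}_N+H_{NQP}\nabla^Pe^Q{}_M\,.
\end{aligned}
\ee
Comparing with \eqref{box} gives
\be
\bar\nabla^2E_{MN}=-2\,\delta\big(R_{MN}-\tfrac14H_{MPQ}H_N{}^{PQ}\big)+\delta\big(\nabla^PH_{PMN}\big)\,.
\ee
The left side has components $\Box E^{IJ}$. The two terms on the right are symmetric and antisymmetric respectively, so \eqref{lin} makes both vanish.

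\end{document}
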